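\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Fluctuations of the edge percolation map of random directed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The edges of a percolated directed network form five giant components, two of
them interfaces, whose typical sizes are predicted by generating functions.
Here the joint limit law of these five sizes and of the three giant node
components is derived rigorously. The degrees are prescribed, only a first
moment condition is imposed on them, and two-point correlations among finitely
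many node classes are allowed. The deviation from the generating function
prediction is shown to be, up to a negligible error, an explicit sum of
independent contributions, one for each node. With finite second moments the law
is Gaussian with explicit covariance. With scale-free in-degrees of exponent
$2<\gamma<3$ and narrow out-degrees it is not Gaussian, its width is of order
$N^{1/(\gamma-1)}$, and the five edge components fluctuate along a single
direction. An example shows that with infinitely many correlated degree classes
the sizes need not even be self-averaging.
\end{abstract}

\maketitle

\section{Introduction}

Percolation on random networks provides the null models against which the global
connectivity of real systems is judged. A typical value, however, is only part
of a null model. To decide whether a measured component is unusually large, or
whether one realization represents its ensemble, one also needs the distribution
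around that value.

For undirected networks with given degrees this is well understood. The size of
the giant component~\cite{MR}, its variance~\cite{BN} and its Gaussian limit
law~\cite{BR} are all known. Directed networks have instead a bow-tie of three
giant node components~\cite{Broder}. Their sizes were computed with generating
functions~\cite{NSW,DMS}, also with correlations~\cite{BS}, and the picture was
later extended to tendrils and tubes~\cite{Timar}. Serrano and De Los
Rios~\cite{SD} observed that the edges form five giant components, and obtained
their sizes under the locally treelike assumption.

Rigorous results have centered on the strongly connected core. A law of large
numbers holds for uncorrelated networks with given degrees~\cite{CF}, and covers
both nodes and edges when second moments converge~\cite{CP}. A general criterion
for such laws is given in Ref.~\cite{HP}. A Gaussian law is known when all nodes
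send the same number of edges to uniform targets~\cite{CD}. The closest result
to ours is that of Pittel and Poole~\cite{PP}, who proved that the numbers of
nodes and edges in the core of an Erd\H{o}s--R\'enyi digraph are jointly
Gaussian, with a covariance in integral form. They also identified the main
obstacle, which is that forward and backward reachability are not independent.
For given degrees, Gaussian laws are available for cascades that run in one
direction~\cite{ACS}. To our knowledge, no limit law is known for the core of a
network with given in- and out-degrees, or for the interfaces in any ensemble.

In this paper we obtain the joint law of all eight components in correlated
networks with given degrees, including degrees of infinite variance. The
formulas of Ref.~\cite{SD} are recovered, with proof, as the leading term. The
key step is to show that forward and backward reachability can be generated
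together from independent random numbers. The general result,
Theorem~\ref{thm}, is derived in Sec.~\ref{sec:gen}. In Sec.~\ref{sec:unc} it is
solved in closed form for uncorrelated networks and applied to exponential and
scale-free degrees. Section~\ref{sec:bot} shows that some restriction on the
correlations is unavoidable, and Sec.~\ref{sec:con} concludes.

\section{Fluctuating edge components in directed networks}
\label{sec:gen}

The GSCC is the largest strongly connected component. The GIN consists of the
other nodes that can reach it, and the GOUT of the other nodes that can be
reached from it. The edge components of Ref.~\cite{SD} are:
\begin{itemize}
\item the ICE, SCE and OCE, formed by the edges inside the GIN, the GSCC and the
GOUT respectively;
\item the in-interface ITF, formed by the edges from the GIN to the GSCC;
\item the out-interface OTF, formed by the edges from the GSCC to the GOUT.
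\end{itemize}
We study the vector of node and edge counts
\[
{\bf S}=(S_{in},S_{scc},S_{out},S_{ice},S_{itf},S_{sce},S_{otf},S_{oce}).
\]

{\it Ensemble.} Fix a finite set of \emph{channels}. Node $v$ has $k_i$
in-stubs, all in channel $c_i$, and $k_o$ out-stubs, all in channel $c_o$. The
quadruple $(k_i,k_o,c_i,c_o)$ is its \emph{type}, and we omit its dependence on
$v$. Channel $c$ holds $E_c$ in-stubs and $E_c$ out-stubs. These are paired
uniformly at random, independently in each channel. Loops and multiple edges are
allowed unless stated otherwise. One channel gives the uncorrelated
configuration model.

Two-point correlations are included as follows. Divide $N$ nodes into classes,
for instance by degree, and prescribe the number $E_{\mu\nu}$ of edges from
class $\mu$ to class $\nu$. Give class $\mu$ its own channels $(\mu,{\rm in})$
and $(\mu,{\rm out})$, discarding empty ones. Add $E_{\mu\nu}$ \emph{relay}
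nodes of degree $(1,1)$ with $c_i=(\mu,{\rm out})$ and $c_o=(\nu,{\rm in})$.
Reading each relay as an edge, every pairing of the original stubs with the
prescribed counts arises in $\prod E_{\mu\nu}!$ ways. This is therefore the
maximally random correlated ensemble. Relays are not counted in $N$ or in
${\bf S}$.

Let $q$ and $p$ be the least nonnegative solutions of
\begin{equation}
q_c=F_c(q)\equiv\frac1{E_c}\sum_{v:\,c_i=c}k_i\,q_{c_o}^{k_o},\qquad
p_c=\tilde F_c(p)\equiv\frac1{E_c}\sum_{v:\,c_o=c}k_o\,p_{c_i}^{k_i}.
\label{fix}
\end{equation}
For degree classes, $q_{({\bf k},{\rm out})}$ and $p_{({\bf k},{\rm in})}$ are
the quantities $\hat g_o(1|{\bf k})$ and $\hat g_i(1|{\bf k})$ of
Refs.~\cite{BS,SD}. A channel is an \emph{exit} if all its in-stubs belong to
sinks ($k_o=0$), and then $q_c=1$. It is an \emph{entry} if all its out-stubs
belong to sources ($k_i=0$), and then $p_c=1$. These coordinates are kept frozen
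at $1$, and the others are called \emph{free}. A channel that is neither exit
nor entry is a \emph{transit} channel.

Write $|v|=1+k_i+k_o$, and mark limits as $N\to\infty$ with a superscript
$\infty$. We make two assumptions.
\begin{itemize}
\item[(H1)] The number of nodes of each type, divided by $N$, converges. Each
$E_c/N$ has a positive limit, and
$\lim_{K\to\infty}\limsup_N N^{-1}\sum_{|v|>K}|v|=0$.
\item[(H2)] Draw an arrow $c\to c'$ if the nodes with $c_i=c$, $c_o=c'$ and
$k_ik_o\ge1$ have positive limiting density. There is a transit channel, and
arrows lead from every non-exit channel to every non-entry channel. The free
coordinates of the least fixed points $q^\infty,p^\infty$ of
$F^\infty,\tilde F^\infty$ lie in $(0,1)$.
\end{itemize}
For one channel, (H1) says that the degree distribution and its mean converge.
(H2) then says that the network percolates and that positive fractions of the
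edges start at sources and end at sinks.

Fix $\theta_0<\theta<1$ with $\theta_0$ above all free coordinates of $q^\infty$
and $p^\infty$. The scale of the fluctuations is set by
\begin{equation}
\sigma^2=N+\sum_v s_v,\qquad
s_v=\begin{cases}k_i^2\theta^{k_o}+k_o^2\theta^{k_i},&k_ik_o\ge1,\\
0,&\text{otherwise.}\end{cases}
\label{sigma}
\end{equation}
By (H1) the largest degree is $o(N)$, so $\sigma=o(N)$. Below, $C$ denotes
constants independent of $N$, the symbols $o_P$ and $O_P$ denote orders in
probability, and ``whp'' means with probability tending to one.

\subsection{Analytical computation of the joint law of the sizes}

It is convenient to work first with cycles in place of the GSCC. Put $b_v=1$ if
$v$ cannot reach a directed cycle, and $a_v=1$ if it cannot be reached from one.
Otherwise these variables are $0$. Mark each out-stub with the value $y$ of $b$
at the destination of its edge, and each in-stub with the value $x$ of $a$ at
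the origin of its edge. With products and sums taken over the stubs of one node,
\begin{equation}
a=\prod x,\qquad b=\prod y,\qquad X\equiv\sum x,\qquad Y\equiv\sum y .
\label{marks}
\end{equation}
If being connected to a cycle were the same as being connected to the GSCC, then
${\bf S}$ would equal $\Phi=\sum_v\phi_v$, where
\begin{equation}
\begin{aligned}
\phi^{in}&=a(1-b),&\phi^{scc}&=(1-a)(1-b),&\phi^{out}&=(1-a)b,\\
\phi^{ice}&=k_ia(1-b),&\phi^{sce}&=(1-a)(k_o-Y),&\phi^{oce}&=k_o(1-a)b,\\
\phi^{itf}&=a(k_o-Y)-\phi^{ice},\quad&\phi^{otf}&=(1-a)Y-\phi^{oce}.\quad
\end{aligned}
\label{phi}
\end{equation}
Here we used that every edge into a GIN node belongs to the ICE, and every edge
out of a GOUT node to the OCE. We set $\phi_v=0$ on relays. The counts can be
restricted to any other set of types in the same way.

\subsubsection{Stability of the fixed points}

Let $J$ be the Jacobian of $F^\infty$ at $q^\infty$ in the free coordinates. We
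claim that its spectral radius is less than one. The columns of entry channels
vanish, so it suffices to consider the transit block. Its equations are closed,
and it is irreducible by (H2). The function
$s\mapsto F^\infty(q^\infty+s(1-q^\infty))$ is convex on $[0,1]$, which gives
$J(1-q^\infty)\le1-q^\infty$. If equality held throughout the block, this
analytic function would be affine there. A small negative $s$ would then give a
fixed point below the least one. So one inequality is strict, and the
Perron--Frobenius theorem proves the claim.

The vector $u=(I-J)^{-1}{\bf 1}$ is positive and obeys $Ju=u-{\bf 1}$. Hence, for
small $\delta>0$,
\begin{equation}
t^*=q^\infty+\delta u\quad\text{satisfies}\quad
F^\infty_c(t^*)<t^*_c<\theta_0\quad\text{for all free }c,
\label{super}
\end{equation}
and the Jacobian at $t^*$ still has spectral radius below one. It follows that
approximate fixed points of $F^\infty$ which eventually lie below every such
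$t^*$ converge to $q^\infty$, since their limit points are fixed points. As
$F\to F^\infty$ uniformly by (H1), we get $q\to q^\infty$. The same statements
hold for $p$, with a vector $\tilde u$.

\subsubsection{Pruning with independent clocks}

Nodes with $b=1$ are found by deleting sinks repeatedly. We use the device of
random clocks, due in this setting to Janson and Luczak~\cite{JL} and applied to
directed cascades in Ref.~\cite{ACS}. Give each out-stub an independent clock
$U$, uniform on $[0,1]$. Given thresholds $t_c$, set $y=1$ on an out-stub of
channel $c$ if $U\le t_c$, and define $b$ and $Y$ by Eq.~(\ref{marks}).

Start from $t=0$. As long as some node with $b=1$ has an unpaired in-stub, take
the first such stub, say in channel $c$. Raise $t_c$ to the next clock of that
channel and pair the two stubs. When this stops, at $t=\tau$, pair the remaining
stubs uniformly. The procedure has three properties.

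(i) The pairing is uniform. Indeed, given the past, the next clock belongs to a
uniformly chosen unpaired out-stub of the channel.

(ii) The marks at $\tau$ are the true marks. A node with $b=1$ points only to
nodes that acquired $b=1$ earlier. A node with $b=0$ keeps an out-stub that is
finally paired to a node with $b=0$, so it starts an infinite walk.

(iii) At $\tau$ each channel has as many in-stubs at nodes with $b=1$ as it has
out-stubs with $y=1$. Moreover $\tau\le t$ for any $t$ at which the first number
is at most the second in every channel, because by monotonicity no step can take
a threshold past such a $t$.

In an exit all out-stubs end up marked, so there we may set $\tau_c=1$. The
three properties do not require the in-stubs of a node to share a channel.

Now keep the marks $y$ and discard the pairing. Split each channel $c$ into two
channels $c\beta$, $\beta=0,1$. Channel $c\beta$ holds the out-stubs with
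$y=\beta$ and the in-stubs of nodes with $b=\beta$. Pair the split channels by
the same procedure with all arrows reversed. This uses new clocks $W$ on the
in-stubs and thresholds $t_{c\beta}$, with $x=1$ at node $v$ when
$W\le t_{c_ib_v}$.

From now on $t$ collects the free thresholds of both rounds, and $\tau$ their
final values. By (iii), $\Psi(\tau)=0$, where $\Psi=\sum_v\psi_v$ has one
component for each free threshold:
\begin{equation}
\begin{aligned}
\psi^{c}&=\delta_{c,c_i}\,k_ib-\delta_{c,c_o}\,Y&&(c\text{ not an exit}),\\
\psi^{c1}&=\delta_{c,c_o}\,aY-\delta_{c,c_i}\,bX&&(c\text{ not an entry}),\\
\psi^{c0}&=\delta_{c,c_o}\,a(k_o-Y)-\delta_{c,c_i}\,(1-b)X\quad&&(c\text{ transit}).
\end{aligned}
\label{psi}
\end{equation}
At fixed $t$ different nodes are independent. Write
$\bar\Phi(t)=\Ex\Phi(t)$ and $\bar\Psi(t)=\Ex\Psi(t)$, which are explicit
polynomials. Let $t^0$ be the point $t_c=q_c$, $t_{c0}=t_{c1}=p_c$.
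Equation~(\ref{fix}) gives $\bar\Psi(t^0)=0$.

We will use the identities $bY=k_ob$ and
$f(t_{cb})=f(t_{c0})+b[f(t_{c1})-f(t_{c0})]$. They show that, up to constants,
each component of $\phi$ and $\psi$ is a signed sum of the \emph{monomials}
\begin{equation}
X,\quad Y,\quad aY,\quad bX,\qquad\text{and}\qquad
a,\ b,\ ab\ \text{ times }1,\ k_i\text{ or }k_o,
\label{mono}
\end{equation}
with $a$ and $X$ evaluated at one fixed choice of $\beta$. Each monomial is
nondecreasing in $t$ and at most $|v|$. Its sum over nodes is therefore within
$o_P(N)$ of its mean, uniformly in $t$. To see this, discard the nodes with
$|v|>K$ by (H1), apply Chebyshev's inequality on a finite grid, and interpolate
by monotonicity.

This uniform law, property (iii) and Eq.~(\ref{super}) give
$\tau_c\to q_c^\infty$ in probability. In the second round the role of
$F^\infty$ is played by the limiting fraction of the out-stubs of channel
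$c\beta$ that belong to nodes with $a=1$. When the thresholds do not depend on
$\beta$, the variable $a$ is independent of the $y$'s, and this map reduces to
$\tilde F^\infty$. Its least fixed point, the limit of its iterates from $0$, is
thus $p^\infty$ in both copies of each channel. The analogue of
Eq.~(\ref{super}) carries over as well. Its Jacobian $J'$ sends the duplicated
vector $\tilde u$ to $\tilde u-{\bf 1}$, so its spectral radius is below one. We
conclude that
\begin{equation}
\tau-t^0\to0\quad\text{in probability.}
\label{cons}
\end{equation}

\subsubsection{Decoupling the two directions}

The second round does not reproduce the ensemble exactly, because it may create
cycles among the nodes with $b=1$. We show that this bias is not felt by the
marks. A related resampling from pruning marks was used for undirected $k$-cores
in Ref.~\cite{CCKS}. We need a version of the classical Poisson law for short
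cycles~\cite{Bol}.

\begin{lemma}\label{cyc}
In each of finitely many channels pair $m_c$ in-stubs uniformly with $m_c$
out-stubs, where $m_c/N$ has a positive limit. Consider a set of nodes, each
owning $d_i\le k_i$ of these in-stubs and $d_o\le k_o$ of these out-stubs. Put
$R_{cc'}=m_c^{-1}\sum d_id_o$, summed over its nodes with $c_i=c$, $c_o=c'$.
Suppose that $R\to R^\infty$, with spectral radius below one, and that the
contribution to $R$ of nodes with $|v|>K$ vanishes as $N\to\infty$ and then
$K\to\infty$. Then the set contains no cycle with probability tending to
$\det(I-R^\infty)>0$.
\end{lemma}

\pf For small $\epsilon$ and $\ell\le\epsilon N$, the expected number of cycles
of length $\ell$ is at most $(1+C\epsilon)^\ell\,{\rm tr}R^\ell/\ell$, which
decays geometrically. A longer cycle contains a path of
$\lfloor\epsilon N\rfloor$ edges, and the expected number of these is
exponentially small. The same count shows that cycles through nodes with $|v|>K$
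are negligible for large $K$. For bounded lengths and degrees, overlapping
cycles have more edges than nodes and contribute $O(1/N)$ to the factorial
moments. The cycle counts are therefore asymptotically independent Poisson
variables. Removing the cutoffs gives
$\exp[-\sum_\ell{\rm tr}(R^\infty)^\ell/\ell]=\det(I-R^\infty)$. \epf

\begin{lemma}\label{dec}
The network can be coupled to independent clocks $U,W$ so that whp all its marks
$x,y$ equal those read from the clocks at $t=\tau$.
\end{lemma}

\pf Let $Q$ be the law of the two-round construction, and ${\cal A}$ the event
that the second pairing has no cycle among the nodes with $b=1$. A pairing has
the given $y$ as its true marks exactly when it respects the split channels and
satisfies ${\cal A}$. Hence the true ensemble results from conditioning the
second round on ${\cal A}$, given $U$. This changes the law of $(U,W)$ by the
density
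\begin{equation}
Q({\cal A}\,|\,U,W)\,/\,Q({\cal A}\,|\,U).
\label{dens}
\end{equation}

Nodes on a cycle have $a=0$. All edges of a cycle are therefore created in the
final uniform pairing, after the clocks have stopped. We apply Lemma~\ref{cyc}
to that pairing, in the channels $c1$ with $c$ transit, and to the nodes with
$b=1$. Here $d_i=k_i-X$, and $d_o=k_o$ whenever $d_i>0$. By Eq.~(\ref{cons}),
$m_c=E_cq_c(1-p_c)+o_P(N)$. Whp $d_id_o$ is at most $k_ik_o$ times the indicator
that all clocks $U$ of the node lie below $\theta_0$. This bound has mean at most
$Ck_i$, so large degrees are negligible by (H1). The law of large numbers for
the remaining nodes gives
\[
R_{cc'}=\frac{\sum_{v:\,c_i=c,\,c_o=c'}k_i(1-p_c)\,k_o\,q_{c'}^{k_o}}
{E_cq_c(1-p_c)}+o_P(1)=J_{cc'}\frac{q_{c'}}{q_c}+o_P(1).
\]
Thus $Q({\cal A}|U,W)\to\det(I-J)>0$ in probability. Averaging over $W$, so does
$Q({\cal A}|U)$. The density (\ref{dens}) has mean one and tends to one in
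probability, so the two laws of $(U,W)$ are at vanishing total variation
distance. \epf

\subsubsection{From cycles to the giant core}

\begin{lemma}\label{core}
With $\Phi$ evaluated at the true marks, ${\bf S}-\Phi=O_P(\sigma^2/N)$, which is
$o_P(\sigma)$.
\end{lemma}

\pf As in Refs.~\cite{CF,CP}, we explore the network from single nodes. Call an
out-stub \emph{open} if it is unpaired, belongs to a visited node, and is not in
an exit. A step reveals the partner of one open stub and visits its node. Let $M$
be the product of $t_c^*$ over the open stubs. Suppose that at most
$2\epsilon N$ edges have been revealed. By (H1) the nodes they touch have total
degree at most $\eta N$, where $\eta\to0$ as $\epsilon\to0$. A step in channel
$c$ then multiplies $M$ by a factor of conditional mean at most
\begin{equation}
\frac{E_cF_c(t^*)+\eta N}{(E_c-2\epsilon N)\,t^*_c}\le\kappa<1,
\label{mart}
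\end{equation}
for small fixed $\epsilon$, by Eq.~(\ref{super}). Call a node \emph{out-large}
if its exploration lasts more than $\epsilon N$ steps. Define \emph{in-large} by
reversing the arrows. A node is \emph{exceptional} if it has $b=0$ without being
out-large, or $a=0$ without being in-large.

{\it Exceptional nodes are rare.} In the first case $v$ starts a walk
$v=v_0\to\dots\to v_{\ell-1}\to v_j$ through $\ell\le\epsilon N$ distinct nodes,
with $0\le j<\ell$. Given these edges, the exploration from the other out-stubs
of these nodes must end, with $M=1$, within $\epsilon N$ steps. Since $M$ is a
supermartingale, this has probability at most $\prod(t^*_{c_o})^{k_o-1}$, the
product running over the walk.

We sum over all such walks with weight $|v_0|$. Each edge of channel $c$ costs
at most $1/(E_c-\epsilon N)$. A node other than $v_0$ and $v_j$, together with
its incoming edge, contributes the matrix $F'(t^*)$ times $1+O(\epsilon)$. The
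powers of this matrix are summable. If $j>0$, the start contributes at most
$\sum|v|k_o\theta_0^{k_o-1}=O(N)$, the junction $v_j$ at most
$\sum k_i^2k_o\theta_0^{k_o-1}=O(\sigma^2)$, and the two edges into the junction
$O(N^{-2})$. If $j=0$, the start contributes at most
$\sum|v|k_ik_o\theta_0^{k_o-1}=O(\sigma^2)$ and its incoming edge $O(N^{-1})$.
Adding the reversed case,
\begin{equation}
\Ex\sum_{v\ {\rm exceptional}}|v|=O(\sigma^2/N).
\label{exc}
\end{equation}

{\it Whp every out-large node $v$ reaches every in-large node $w$.} Explore for
$n=\lfloor\epsilon N\rfloor$ steps forward from $v$, and then for $n$ steps
backward from $w$. If the explorations meet, we are done. By Eq.~(\ref{mart}) and
Markov's inequality, an exploration lasts $n$ steps and has $M>\kappa^{n/2}$
with probability at most $\kappa^{n/2}$. So, outside an exponentially unlikely
event, there remain of order $N$ open out-stubs in some non-exit channel $c$,
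and of order $N$ open in-stubs in some non-entry channel $c'$.

By (H2) a chain of arrows through distinct channels leads from $c$ to $c'$. For
small $\epsilon$ each arrow is carried by of order $N$ untouched nodes, and we
select one in-stub and one out-stub on each of them. In a uniform pairing, two
sets of order $N$ out-stubs and in-stubs are joined by of order $N$ edges, except
with exponentially small probability, by the hypergeometric tail bound. Applying
this in each channel of the chain connects $v$ to $w$. A union bound covers all
pairs.

{\it Conclusion.} By Lemma~\ref{dec}, Eq.~(\ref{cons}) and (H2), of order $N$
nodes have $a=b=0$. By Eq.~(\ref{exc}), all but $o_P(N)$ of them are both in- and
out-large. Whp the nodes with both properties are strongly connected. The nodes
that reach them are then exactly the out-large ones, and those reached from them
are exactly the in-large ones. Every cycle outside this component consists of
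exceptional nodes, so the component is the GSCC. Thus $a$ and $b$ describe the
connection to the GSCC correctly at all nonexceptional nodes. An exceptional node
$v$ alters ${\bf S}-\Phi$ by at most $C|v|$, and Eq.~(\ref{exc}) completes the
proof. \epf

\subsubsection{Linear response}

It remains to solve $\Psi(\tau)=0$ to first order, as is done for estimating
equations in statistics~\cite{vdV}. Work in a fixed neighborhood of $t^0$ in
which all free thresholds are below $\theta_0$, and put $\Delta=t-t^0$. There the
mean of each monomial $f$ of Eq.~(\ref{mono}) has first and second derivatives
bounded by $C|v|$, because $k^r\theta_0^k\le C\theta^k$ for fixed $r$. In
addition,
\begin{equation}
\Var f(t^0)\le C(|v|+s_v),\qquad
\Var[f(t)-f(t^0)]\le C(|v|+s_v)|\Delta|.
\label{var}
\end{equation}
Indeed, $b$ is either constant, or equals $1$ with probability at most
$\theta^{k_o}$ and changes with probability at most
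$k_o\theta_0^{k_o-1}|\Delta|$. The independent variable $X\le k_i$ has a binomial
increment, with variance at most $k_i|\Delta|$ and second moment at most
$k_i^2|\Delta|$. The same holds for $a$ and $Y$, and Eq.~(\ref{var}) follows
monomial by monomial.

Let $Z(t)$ be the centered sum of a monomial over any set of types. We claim
that, uniformly in the neighborhood,
\begin{equation}
Z(t)-Z(t^0)=o_P(1)\,(\sigma+N|\Delta|).
\label{equi}
\end{equation}
Fix $\zeta>0$. For $j\ge0$ cover the cube of radius $r_j=2^j\sigma/N$ around
$t^0$ by a grid of mesh $\zeta r_j$. The number of grid points does not depend on
$j$ or $N$. By Eq.~(\ref{var}), the probability that
$|Z(t)-Z(t^0)|>\zeta Nr_j$ at a point of the $j$th grid, for some $j$, is at
most $C_\zeta\sum_jr_j4^{-j}=O(\sigma/N)$. Between grid points, monotonicity and
the derivative bound add an error of at most $C\zeta Nr_j$. Taking the smallest
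cube that contains $t$ proves Eq.~(\ref{equi}).

At $t=\tau$ we therefore have
\[
0=\Psi(t^0)+\bar\Psi'(t^0)\Delta+O(N|\Delta|^2)+o_P(\sigma+N|\Delta|).
\]
The Jacobian $\bar\Psi'(t^0)/N$ converges to a block triangular matrix. Up to
positive row factors its diagonal blocks are $J-I$ and $J'-I$, so it is
invertible. Also $\Psi(t^0)=O_P(\sigma)$ by Eq.~(\ref{var}), and $\Delta\to0$ by
Eq.~(\ref{cons}). It follows first that $\Delta=O_P(\sigma/N)$, and then that
$\Delta=-\bar\Psi'(t^0)^{-1}\Psi(t^0)+o_P(\sigma/N)$. In the same way
$\Phi(\tau)=\Phi(t^0)+\bar\Phi'(t^0)\Delta+o_P(\sigma)$. Together with
Lemmas~\ref{dec} and~\ref{core}, this proves the main result.

\begin{theorem}\label{thm}
Assume (H1) and (H2). Mark all stubs independently, with
$\Pr(x=1)=p_c$ and $\Pr(y=1)=q_c$ in channel $c$. Define the independent vectors
\begin{equation}
\xi_v=\phi_v-\bar\Phi'(t^0)\,\bar\Psi'(t^0)^{-1}\psi_v
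\end{equation}
from Eqs.~(\ref{marks}), (\ref{phi}) and (\ref{psi}), and put
$\bar{\bf S}=\bar\Phi(t^0)$. The network and the marks can be coupled so that
\begin{equation}
{\bf S}-\bar{\bf S}=\sum_v(\xi_v-\Ex\,\xi_v)+o_P(\sigma),
\label{main}
\end{equation}
and the sum is $O_P(\sigma)$.
\end{theorem}

The vector $\bar{\bf S}$ is obtained from Eq.~(\ref{phi}) by the substitutions
$a\to p_{c_i}^{k_i}$, $b\to q_{c_o}^{k_o}$ and $Y\to k_oq_{c_o}$. For degree
classes, its edge components divided by the number of edges are the five
relative sizes of Ref.~\cite{SD}, after summing there over one end of the edge.
Since $\sigma=o(N)$, those formulas hold as a law of large numbers.

\begin{corollary}\label{gauss}
If also $\lim_K\limsup_NN^{-1}\sum_{|v|>K}s_v=0$, then
$({\bf S}-\bar{\bf S})/\sqrt N$ converges to a centered Gaussian vector with
covariance $\lim N^{-1}\sum_v\Cov(\xi_v)$. If this condition holds with $|v|^2$
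in place of $s_v$, the uncorrelated and the correlated ensembles have the same
limit when loops and multiple edges are forbidden.
\end{corollary}

\pf Now $\sigma^2=O(N)$. By Eq.~(\ref{var}), nodes with $|v|>K$ contribute a
variance that is an arbitrarily small multiple of $N$. The other terms are
bounded and independent, so the classical central limit theorem applies.

For the second statement, condition on all true marks. The network is then a
uniform pairing of the channels split according to $(x,y)$, conditioned to have
no cycle with $a=1$ or $b=1$. By Eq.~(\ref{marks}), $a$ and $b$ are monotone
along edges, hence constant on cycles. For $(a,b)=(0,1)$ the matrix $R$ was found
in Lemma~\ref{dec}, and $(1,0)$ is its mirror image. For $(1,1)$ each term of
that matrix acquires a factor $p_c^{k_i-1}\le1$. So the proof of Lemma~\ref{cyc}
applies to all three kinds of cycle. By the second moment condition, loops and
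double edges at nodes with $|v|>K$ are negligible. The same factorial moment
count then makes the numbers of cycles, loops and double edges jointly Poisson,
with finite deterministic limiting means. Hence the probability of a simple
network, given the marks, tends in probability to a positive constant. Requiring
simplicity thus changes the law of the marks by $o(1)$ in total variation, and
it preserves Lemma~\ref{core}. \epf

\section{Fluctuations in uncorrelated directed networks}
\label{sec:unc}

With a single channel, Eq.~(\ref{main}) can be written out by hand. The in- and
out-degree of a node may still be correlated. Let $E$ be the number of edges,
$\av{\cdot}$ the average over nodes, and $z=\av{k_i}$. Put $A=p^{k_i}$,
$B=q^{k_o}$, $A'=k_ip^{k_i-1}$, $B'=k_oq^{k_o-1}$, and
\begin{equation}
\lambda_i=\frac{\av{k_oA'}}{z},\qquad\lambda_o=\frac{\av{k_iB'}}{z},\qquad
\rho=\frac{\av{A'B'}}{z},\qquad
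\alpha_{i,o}=\frac{\lambda_{i,o}-\rho}{1-\lambda_{i,o}} .
\end{equation}
Then $\rho\le\lambda_i,\lambda_o<1$. Define also
\[
T=\sum_v(a-p)(Y-k_oq),\qquad H=\sum_v(b-q)(X-k_ip).
\]
The equations $\Psi=0$ are linearly equivalent to $\sum(k_ib-Y)=0$,
$\sum(k_oa-X)=0$ and $T=H$. Write the first threshold as $q+\delta q$, and the
other two as $p+\delta p+(\beta-q)d$. To first order the means of
$\sum(k_ib-Y)$, $\sum(k_oa-X)$ and $T-H$ are $-E$ times
\[
(1-\lambda_o)\delta q,\qquad(1-\lambda_i)\delta p+q(\lambda_i-\rho)d,\qquad
q(1-q)(1-\rho)d .
\]
With all sums evaluated at the independent marks of Theorem~\ref{thm}, the
solution is
\begin{equation}
E\delta q=\frac{\sum(k_ib-Y)}{1-\lambda_o},\quad
Ed=\frac{T-H}{q(1-q)(1-\rho)},\quad
E\delta p=\frac{\sum(k_oa-X)}{1-\lambda_i}-q\alpha_iEd .
\label{shifts}
\end{equation}

The sums of $x-p$, $y-q$ and $(x-p)(y-q)$ over the edges of the network are then,
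to first order, $m_i=\sum(X-k_ip)+E\delta p$, $m_o=\sum(Y-k_oq)+E\delta q$ and
$m_\times=H+q(1-q)Ed$. Explicitly,
\begin{equation}
m_i=\Gamma_i-\frac{\alpha_i(T-H)}{(1-q)(1-\rho)},\qquad m_o=\Gamma_o,\qquad
m_\times=\frac{T-\rho H}{1-\rho},
\label{ms}
\end{equation}
where
\[
\Gamma_i=\sum_v\frac{k_o(a-A)-\lambda_i(X-k_ip)}{1-\lambda_i},\qquad
\Gamma_o=\sum_v\frac{k_i(b-B)-\lambda_o(Y-k_oq)}{1-\lambda_o}.
\]
The edges with $(x,y)=(0,0)$, $(1,0)$ and $(0,1)$ make up the SCE, ICE$+$ITF and
OCE$+$OTF respectively. Hence the deviations $\delta S=S-\bar S$ are, up to
$o_P(\sigma)$,
\begin{equation}
\begin{aligned}
\delta S_{ice}&=\sum k_i[a(1-b)-A(1-B)]
 +N\av{k_iA'(1-B)}(\delta p-qd)-N\av{k_iAB'}\delta q,\\
\delta S_{oce}&=\sum k_o[(1-a)b-(1-A)B]
 -N\av{k_oA'B}(\delta p+(1-q)d)\\
 &\qquad+N\av{k_o(1-A)B'}\delta q,\\
\delta S_{itf}&=(1-q)m_i-p\,m_o-m_\times-\delta S_{ice},\\
\delta S_{otf}&=(1-p)m_o-q\,m_i-m_\times-\delta S_{oce},\\
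\delta S_{sce}&=m_\times-(1-q)m_i-(1-p)m_o .
\end{aligned}
\label{five}
\end{equation}

Covariances now follow from $\Cov(a,X)=p(1-p)A'$ and $\Cov(b,Y)=q(1-q)B'$. Put
$V=pq(1-p)(1-q)$. Per edge, $T$ and $H$ have variance $V$ and covariance
$\rho V$, while $\Gamma_i$ and $\Gamma_o$ have variances
\begin{equation}
\chi_i=\frac{\av{k_o^2A(1-A)}/z-\lambda_i^2\,p(1-p)}{(1-\lambda_i)^2},\qquad
\chi_o=\frac{\av{k_i^2B(1-B)}/z-\lambda_o^2\,q(1-q)}{(1-\lambda_o)^2}.
\label{chi}
\end{equation}
The only other nonzero covariances among these four sums are
$\Cov(\Gamma_i,H)=-Epq(1-p)\alpha_i$ and $\Cov(\Gamma_o,T)=-Epq(1-q)\alpha_o$.
Equation~(\ref{ms}) gives
\begin{equation}
\begin{gathered}
\Var m_i=E\chi_i,\qquad\Var m_o=E\chi_o,\qquad
\Var m_\times=EV\frac{1+\rho}{1-\rho},\\
\Cov(m_i,m_\times)=-\frac{Epq(1-p)\alpha_i}{1-\rho},\qquad
\Cov(m_o,m_\times)=-\frac{Epq(1-q)\alpha_o}{1-\rho},\\
\Cov(m_i,m_o)=\frac{Epq\,\alpha_i\alpha_o}{1-\rho}.
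\end{gathered}
\label{cov}
\end{equation}
The last entry measures the dependence between forward and backward
reachability, which the mean sizes do not detect. These expressions are
symmetric under reversal of the arrows, as they must be, although the derivation
treats the two directions differently. Under Corollary~\ref{gauss},
$\delta S_{sce}/\sqrt E$ is asymptotically Gaussian, and its variance is the
limit of
\begin{equation}
\Sigma_{sce}=(1-q)^2\chi_i+(1-p)^2\chi_o
+V\left[\frac{2(1-\rho)}{(1-\lambda_i)(1-\lambda_o)}-1\right].
\label{varsce}
\end{equation}
It is strictly positive, since $\rho\le\lambda_i$.

As a check, take independent Poisson degrees with $z=1+\varepsilon$. For small
$\varepsilon$ one has $1-p=1-q\simeq2\varepsilon$,
$1-\lambda_{i,o}\simeq\varepsilon$, $1-\rho\simeq3\varepsilon$ and
$\chi_{i,o}\simeq2/\varepsilon$. Equation~(\ref{varsce}) gives
$8\varepsilon+8\varepsilon+24\varepsilon=40\varepsilon$. This is the leading term
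found by a different method for Erd\H{o}s--R\'enyi digraphs in Ref.~\cite{PP}.

\subsection{Two case studies}

We turn to the two families of degree distributions considered in
Ref.~\cite{SD}.

\subsubsection{Exponential degrees}

Let $k_i$ and $k_o$ be independent, each geometric on $k\ge1$ with an additional
weight at $k=0$, and let $z>1$. In terms of its fixed point $p$, the in-degree
generating function is
\[
G(s)=1-\frac{z(1-s)}{1+(z-1)(1-s)/(1-p)},
\]
and the out-degree one has $q$ in place of $p$. It follows that
$\lambda_i=\lambda_o=1/z$ and $\rho=1/z^3$. Moreover
$\av{k_o^2}=z(2z-1-q)/(1-q)$ and
$\av{A(1-A)}=p-G(p^2)=p(1-p)/[z+(z-1)p]$. All eight sizes are jointly Gaussian,
with or without loops and multiple edges, and
\begin{equation}
\begin{aligned}
\Sigma_{sce}&=(1-q)^2\chi_i+(1-p)^2\chi_o+V\,\frac{(z+1)(z+2)}{z(z-1)},\\
\chi_i&=\frac{p(1-p)}{(z-1)^2}
\left[\frac{z^2(2z-1-q)}{(1-q)[z+(z-1)p]}-1\right].
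\end{aligned}
\end{equation}
Here $\chi_o$ is obtained by exchanging $p$ and $q$.

\subsubsection{Scale-free in-degrees}

Let $2<\gamma<3$ and $\omega=N^{1/(\gamma-1)}$, and let $\av{k_o^2}$ be bounded.
Rank the nodes by decreasing in-degree, and assume that the $j$th in-degree is at
most $C\omega j^{-1/(\gamma-1)}$. Passing to a subsequence if necessary, this
in-degree divided by $\omega$ tends to some $h_j$. We assume that the out-degree
of the same node tends to a finite $\ell_j$.

Then $\sigma=O(\omega)$. In Eqs.~(\ref{shifts})--(\ref{five}) every sum has
variance $O(N)=o(\omega^2)$, apart from the term $\Omega=\sum k_i(b-B)$. This
term enters only through $m_o$ and $E\delta q$, both equal to
$\Omega/(1-\lambda_o)+O_P(\sqrt N)$. Ranks beyond $n$ contribute at most
$C\sum_{j>n}j^{-2/(\gamma-1)}$ to the variance of $\Omega/\omega$, and this
vanishes as $n\to\infty$. Therefore, in distribution and with all coefficients
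at their limits,
\begin{equation}
\frac1{N^{1/(\gamma-1)}}
\begin{pmatrix}\delta S_{ice}\\\delta S_{itf}\\\delta S_{sce}\\
\delta S_{otf}\\\delta S_{oce}\end{pmatrix}
\longrightarrow\frac1{1-\lambda_o}
\begin{pmatrix}-r_i\\r_i-p\\p-1\\1-p-r_o\\r_o\end{pmatrix}
\sum_{j\ge1}h_j\,(b_j-q^{\ell_j}).
\label{sf}
\end{equation}
Here $r_i=\av{k_iAB'}/z$, $r_o=\av{k_o(1-A)B'}/z$, and the $b_j$ are independent
Bernoulli variables of mean $q^{\ell_j}$.

By Cram\'er's theorem, a sum of two independent variables is Gaussian only if
both are~\cite{Feller}. The limit is thus not Gaussian as soon as
$h_j\ell_j>0$ for some $j$. Each term records whether one hub, with its few
outgoing edges, fails to reach the core. For $\gamma=2.2$, the value used in
Ref.~\cite{SD}, the relative fluctuations decay only as $N^{-1/6}$.

Local correlations can remove this effect. If the in- and out-degree of every hub
are within a constant factor of each other, then $s_v$ is bounded.
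Corollary~\ref{gauss} then gives Gaussian fluctuations of order $\sqrt N$, even
though the degrees have infinite variance.

\section{Bottlenecks}
\label{sec:bot}

Theorem~\ref{thm} allows unbounded degrees, but resolves the correlations on
finitely many classes. The equations of Ref.~\cite{SD} are written for an
arbitrary joint distribution $P({\bf k},{\bf k}')$ of the degrees at the two ends
of an edge. We now show that in this generality there is no law of large
numbers, even when all moments of the degrees are finite. The reason is that a
finite fraction of the network can drain through one edge.

Let $L=(n+1)!$. We prescribe the following degree classes and the numbers of
edges between them.
\begin{itemize}
\item \emph{Funnel.} Class $j=0,\dots,n$ has $N_j$ nodes of degree $(j+1,1)$,
with $N_n=1$ and $N_{j-1}=\lfloor(1+2^{-j})(j+1)N_j\rfloor$. All edges into class
$j\ge1$ come from class $j-1$. The surplus edges of class $j-1$ go to the core.
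All edges into class $0$ come from the core.
\item \emph{Switch.} Two nodes have degree $(n+2,1)$. Together they receive the
edge of class $n$ and $2n+3$ edges from sources of degree $(0,1)$. They send one
edge to the core and one to a sink of degree $(1,0)$.
\item \emph{Core.} There are $DL$ nodes of degree $(2,2)$, with $D$ a large fixed
integer. Sources and sinks are attached so that exactly $3L$ edges enter the core
and $3L$ leave it.
\end{itemize}
One has $N_j\le{\rm e}L/(j+1)!$, and the surplus edges number at most
$N_0\le{\rm e}L$, so the prescription is feasible for large $n$. The size $N$ is
of order $L$, all degree moments are bounded, and $P({\bf k},{\bf k}')$
converges. In the limit, all classes other than the sources and sinks communicate
with each other.

Regard the external edges of the core as coming from sources and going to sinks.
The core is then a three-class ensemble, to which Theorem~\ref{thm} applies. For
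its nodes $p=q=\delta/(1-\delta)$, the least root of
$q=\delta+(1-\delta)q^2$ with $\delta=3/(2D)$. For large $D$ its strongly
connected component whp contains more than half of all $N$ nodes, and so lies
inside the GSCC. The edges entering the core are exchangeable. By the theorem,
restricted to sources, the edge from the switch therefore leads to this
component with probability tending to $1-q^2>0$.

Independently of all this, a fair coin decides which switch node points to the
sink. The node of class $n$ is the root of a tree with $L$ leaves in class $0$,
and the only way out of this tree is through the switch. On the event just
described, the whole tree reaches the GSCC for one outcome of the coin, and none
of it does for the other. In passing to the favorable outcome, only the $n+2$
edges into the other switch node can lose access to the GSCC. Now
$S_{ice}+S_{itf}+S_{sce}$ counts the edges whose destination reaches the GSCC, so
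the coin changes it by at least $L-n-2$. Consequently no deterministic sequence
approximates the edge percolation map of this ensemble to within $o_P(N)$.

\section{Conclusions}
\label{sec:con}

We have determined the joint limit law of the five edge components and the three
node components of random directed networks with prescribed degrees and
correlations among finitely many classes. Their deviations from the generating
function values reduce to a sum of independent node contributions. The law is
Gaussian, with explicit covariance, when second moments converge or when the hubs
have comparable in- and out-degrees. Scale-free hubs with many incoming and few
outgoing edges make it non-Gaussian and much broader. These laws supply the error
bars needed to compare measured interfaces with a degree-preserving null model.

The results hold inside the percolated phase, with sources and sinks both
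present. They do not cover the critical region, and loops and multiple edges have
been excluded only under a second moment condition. For infinitely many
correlated classes, Sec.~\ref{sec:bot} shows that a further hypothesis is needed.
Finding the weakest one remains open.

\end{document}
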